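\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\def\G{\Gamma}
\def\T{^{\top}}

\begin{document}

\title{Tri-valent trees and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Krichever--Novikov theorem on $(L,A,B)$-deformations of fourth order
operators on the tri-valent tree is deduced from a single operator identity.
The operator $A$ turns out to be a square root of the leading part of $L$, up
to a weight. The same identity integrates the deformation in closed form.
\end{abstract}

Manakov's triples $\dot L=LA-BL$ \cite{M} deform a linear operator together with
the solutions of one equation $L\Psi=0$. Krichever and Novikov \cite{KN}
discovered such a triple for self-adjoint operators of order four on the
tri-valent tree $\G_3$. They write the coefficients of $A$ as products of a
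certain cocycle along paths. One then has to substitute these products into
$LA-BL$ and check that the entries at distance three cancel. Chekhov and
Puzyrnikova \cite{CP} extended the result to operators $Q\T Q+u$ on arbitrary
trees, with $A$ given by recurrence relations (we follow the account in
\cite{C}). Chekhov \cite{C} treated graphs with cycles.

The proof below needs no formula for $A$ in advance and computes no entry at
distance three. We show that $hL=-A^2$ up to terms of lower order, for a suitable
function $h$. The cancellation then holds because $A$ commutes with $A^2$, and
the cocycle comes out as a consequence. Obtaining $A$ from a root of $L$ is the
classical idea of Gelfand and Dickey \cite{GD}. Our first step is the
star--triangle splitting, which underlies the factorizations in \cite{ND} and
\cite[Theorem 2]{KN} and appears with a weight in \cite[Appendix 2]{GN}. The
point added here is that the weight can be chosen to make the factor
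\emph{skew-symmetric}. No result of these papers is used in the proofs.

Operators are real matrices indexed by the vertices of $\G_3$. They act on
arbitrary functions of a vertex, $\top$ denotes transposition, and a function is
identified with a diagonal operator. An operator has \emph{radius at most $r$} if
its entries vanish for vertices at distance greater than $r$; its order in the
sense of \cite{KN} is then at most $2r$. We study self-adjoint operators of
radius at most $2$:
\begin{equation}\label{L}
(L\Psi)_P=\sum_{d(P,P'')=2}b_{PP''}\Psi_{P''}
+\sum_{d(P,P')=1}b_{PP'}\Psi_{P'}+w_P\Psi_P .
\end{equation}
The following is Theorem 1 of \cite{KN}, where $L$ is assumed generic with
$b_{PP''}>0$. We need only $b_{PP''}\neq0$.

\begin{theorem}
Let $L$ be a real self-adjoint operator \eqref{L} on $\G_3$ with all
$b_{PP''}\ne0$. There is an operator
$(A\Psi)_P=\sum_{d(P,P')=1}c_{PP'}\Psi_{P'}$, whose coefficients are nonzero and
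rational in those of $L$, such that $LA+A\T L$ is self-adjoint of radius at most
$2$. Thus
\begin{equation}\label{flow}
\dot L=LA-BL,\qquad B=-A\T,
\end{equation}
is a closed system for the coefficients of $L$. It preserves the level
$L\Psi=0$: if $\dot\Psi=-A\Psi$, then $\frac{d}{dt}(L\Psi)=-B(L\Psi)$.
\end{theorem}

\noindent{\bf Proof.}
For each vertex $P$, with neighbours $X,Y,Z$, take a number $s_P\neq0$ and put
\begin{equation}\label{K}
K_{PX}=\frac{s_P}{b_{YZ}},\quad K_{PY}=\frac{s_P}{b_{ZX}},\quad
K_{PZ}=\frac{s_P}{b_{XY}},\qquad h_P=\frac{b_{XY}b_{YZ}b_{ZX}}{s_P^2}.
\end{equation}
All other entries of $K$ are zero. Then $K_{PX}h_PK_{PY}=b_{XY}$, and $P$ is the
only common neighbour of $X$ and $Y$. Hence
$$
L=K\T hK+M,\qquad\mbox{where $M$ has radius at most $1$.}
$$
On an edge $PX$, the condition $K_{XP}=-K_{PX}$ prescribes only the ratio
$s_X/s_P$. Since $\G_3$ is a tree, we can satisfy it on every edge by moving
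outwards from a vertex $P_0$, starting from $s_{P_0}=1$, say. Now $K+K\T=0$, and
for $A=hK$ we get
\begin{equation}\label{id}
LA+A\T L=K\T h\,(K+K\T)\,hK+MA+A\T M=MA+A\T M .
\end{equation}
This operator is self-adjoint and has radius at most $2$. Finally,
$\frac{d}{dt}(L\Psi)=(LA-BL)\Psi-LA\Psi=-BL\Psi$. \hfill$\square$

\medskip
Let us check that this is the deformation of \cite{KN}. Put $\theta_P=h_Ps_P$, so
that $c_{PX}=\theta_P/b_{YZ}$ and $\theta_P=b_{XY}b_{XZ}/K_{PX}$. If $P,U,V$ are
the neighbours of $X$, the skew-symmetry of $K$ gives
$$
\frac{\theta_X}{\theta_P}=-\frac{b_{PU}\,b_{PV}}{b_{XY}\,b_{XZ}} .
$$
The right side is the Krichever--Novikov cocycle $\chi(PX)$. A change of
$s_{P_0}$ multiplies $A$ by a scalar, and the normalization $\theta_{P_0}=-1$
yields their formula $c_{PX}=-b_{YZ}^{-1}\prod\chi$, with the product taken along
the path from $P_0$ to $P$. Entry by entry, \eqref{flow} reads
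\begin{align*}
\dot b_{XY}&=b_{XP}c_{PY}+b_{YP}c_{PX},\\
\dot b_{PX}&=b_{PU}c_{UX}+b_{PV}c_{VX}+b_{XY}c_{YP}+b_{XZ}c_{ZP}
+w_Pc_{PX}+w_Xc_{XP},\\
\dot w_P&=2\,(b_{PX}c_{XP}+b_{PY}c_{YP}+b_{PZ}c_{ZP}).
\end{align*}
This is their system, apart from two subscripts misprinted in the arXiv version.

\medskip
\noindent{\bf Remark 1.} Valence three was used only in \eqref{K}. Suppose that
$L=Q\T Q+u$ on any locally finite tree, where $Q$ has radius $1$ and nonzero
entries on all edges. Rescaling rows as above, we write the off-diagonal part of
$Q$ as $fK$, with $f$ a function and $K\T=-K$. Then \eqref{id} with $h=f^2$
gives the existence of the triple in the setting of \cite{CP}.

\medskip
As in \cite{KN}, Theorem 1 presents the deformation by an infinite system of
differential equations. The skew-symmetric factor also allows us to solve this
system. Moving outwards from $P_0$ once more, choose a function $y$ such that
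$$
b_{PX}=K_{PX}\,(h_Py_P-h_Xy_X)
$$
on every edge. This condition does not change when $P$ and $X$ are exchanged. Its
right side is the $PX$ entry of $(y+K)\T h(y+K)$, an operator which already
agrees with $L$ at distance two. So for some function $u$ we have
\begin{equation}\label{fac}
L=(y-K)\,h\,(y+K)+u ,
\end{equation}
a weighted form of the factorization in \cite[Theorem 2]{KN}. From now on
$K,h,y,u$ are these initial data and do not depend on $t$. Put
$$
\tau=1-2t\,hy-t^2hu,\qquad \rho=\sqrt{\tau},\qquad
y_t=y+tu,\qquad h_t=h/\tau .
$$

\begin{theorem}
The operators
$$
L(t)=\rho\,\bigl[(y_t-K)\,h_t\,(y_t+K)+u\bigr]\,\rho,\qquad
A(t)=\rho^{-1}h_tK\rho
$$
satisfy \eqref{flow} and $L(0)=L$. Here $A(t)$ is the operator constructed from
$L(t)$ in Theorem 1, for a suitable $s_{P_0}(t)$. If $L\Psi=0$, then
$$
\Psi(t)=\rho^{-1}\bigl(\Psi-t\,h(y+K)\Psi\bigr)
$$
satisfies $L(t)\Psi(t)=0$ and $\dot\Psi(t)=-A(t)\Psi(t)$. Whenever all
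$\tau_P(t)$ are positive, the map $\Psi\mapsto\Psi(t)$ is an isomorphism of
$\ker L$ onto $\ker L(t)$.
\end{theorem}

The equations are understood entry by entry. Each entry involves finitely many of
the polynomials $\tau_P$, and $\tau_P(0)=1$, so it is defined on an interval
around $t=0$. One interval serves for all entries if $hy$ and $hu$ are bounded.
In general the roots of the $\tau_P$ may accumulate at zero.

\medskip
\noindent{\bf Proof.}
Let $D=y_t+K$, $\widehat L=D\T h_tD+u$ and $\widehat A=h_tD$. We have $\dot D=u$
and $\dot h_t=2y_th_t^2=h_t(D+D\T)h_t$. As in \eqref{id},
$$
\widehat L\widehat A+\widehat A\T\widehat L
=D\T h_t(D+D\T)h_tD+uh_tD+D\T h_tu=\frac{d\widehat L}{dt}.
$$
Since $\dot\rho/\rho=-h_ty_t$, the operator $L(t)=\rho\widehat L\rho$ satisfies
\eqref{flow} with $\rho^{-1}\widehat A\rho+\dot\rho/\rho=A(t)$.

Next, $A(t)=h'K'$, where $h'=h_t/\tau$ and $K'=\rho K\rho$. The operator $K'$ is
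skew-symmetric, and $(K')\T h'K'$ agrees with $L(t)$ at distance two. Therefore
$K',h'$ are given by \eqref{K} for $L(t)$, with
$s_P(t)=h'_PK'_{PX}K'_{PY}K'_{PZ}$.

By \eqref{fac}, the substitution $\Phi=h(y+K)\Psi$ identifies the solutions of
$L\Psi=0$ with those of
\begin{equation}\label{sys}
\begin{pmatrix}K\Psi\\ K\Phi\end{pmatrix}
=S\begin{pmatrix}\Psi\\ \Phi\end{pmatrix},\qquad
S=\begin{pmatrix}-y&1/h\\ u&y\end{pmatrix}.
\end{equation}
The change $(\Psi,\Phi)\mapsto(\Psi-t\Phi,\Phi)$ is invertible and commutes with
$K$. It replaces $S$ by
$$
\begin{pmatrix}1&-t\\0&1\end{pmatrix}S\begin{pmatrix}1&t\\0&1\end{pmatrix}
=\begin{pmatrix}-y_t&1/h_t\\ u&y_t\end{pmatrix},
$$
which is the matrix of the system \eqref{sys} for $\widehat L$. So
$\Psi\mapsto\widehat\Psi=\Psi-t\Phi$ identifies $\ker L$ with $\ker\widehat L$,
and $\Phi=h_tD\widehat\Psi$. Hence
$d\widehat\Psi/dt=-\Phi=-\widehat A\widehat\Psi$. The claims about
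$\Psi(t)=\rho^{-1}\widehat\Psi$ follow. \hfill$\square$

\medskip
The normalization of \cite{KN} is recovered by a change of time. Start from
$\theta_{P_0}=-1$, and let $X,Y,Z$ be the neighbours of $P_0$. Then
$\theta_{P_0}(t)=h'_{P_0}s_{P_0}(t)=-\lambda(t)$, where
$\lambda=\tau_{P_0}^{-5/2}(\tau_X\tau_Y\tau_Z)^{1/2}$. The time variable of
\cite{KN} is therefore $\int_0^t\lambda(t')\,dt'$.

\medskip
\noindent{\bf Remark 2.} Up to the gauge factor $\rho$, the flow is conjugation
of $S$ by a unipotent subgroup of $SL_2$, the same at all vertices. If $K,h,y,u$
are invariant under a group of automorphisms of $\G_3$, the formulas show that
$L(t)$ is invariant too. So the flow descends to every quotient graph to which
the data in \eqref{fac} descend. Compare \cite[Theorem 2]{C}, where the
preservation of periodicity is obtained by differentiating two conditions on the
cycles of the graph.

\end{document}
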